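\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Acc}{\mathcal{A}}
\newcommand{\Kap}{\mathrm{K}}
\newcommand{\CK}{\mathcal{C}_{\Kap}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\cost}{cost}

\title{Coresets for Weight-Constrained Anisotropic Clustering by Inward Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract.}
This note gives a short, elementary proof of the theorem of Fiedler and Gritzmann
that weight-constrained anisotropic clustering has coresets of size
$\mathcal{O}(k^2/\epsilon^{d+1})$. The original proof rests on the structure of optimal
assignments, which it describes by anisotropic diagrams and their intersections with lines.

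We show that no such structure is needed. Each data point is written in polar coordinates
about its least-squares center, its direction is rounded to a net, and its radius is rounded
down to a quantile. Up to an offset, this approximately preserves the cost of every
assignment, optimal or not, so the weight constraints play no part in the estimate.
\end{quote}

\section{Introduction}

This note gives a simpler proof of the main theorem of Fiedler and Gritzmann
\cite[Theorem~2.3]{FG}: in fixed dimension $d$, weight-constrained anisotropic clustering
(\emph{wca clustering}) with $k$ clusters has coresets of size
$\mathcal{O}(k^2/\epsilon^{d+1})$. The notion of coreset, the range of the parameters and
the size bound are those of \cite{FG}, and the proof is self-contained.

In wca clustering, each cluster measures distances in its own ellipsoidal norm, and its weight
must lie between given bounds. Such problems arise in the description of polycrystals
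\cite{ABGLP}. There the data sets are very large, and it pays to compute on a small weighted
substitute, a coreset \cite{AFGK}.

The easiest way to obtain a coreset is to move the points slightly and merge those that
coincide \cite{HM}. This works under constraints as well \cite{SSS}, but the resulting size
grows logarithmically with the number of points. For unconstrained least-squares clustering,
Har-Peled and Kushal \cite{HK} removed the logarithm. They project the data onto pencils of
lines, cut each line into batches, and use that an optimal assignment splits only few batches.
Under constraints, this last fact requires a structure theorem. Huang, Jiang and Vishnoi
\cite{HJV} proved one for Euclidean distances and obtained size
$\mathcal{O}(k^3/\epsilon^{d+1})$. For the anisotropic case, \cite{FG} invokes the existence
of an optimal assignment with a strictly compatible diagram, bounds the complexity of lower
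envelopes of parabolas, and treats degenerate lines separately. Further arguments count the
batches, estimate the split and unsplit ones, and compose the resulting two coresets.

We keep the pencils but do not replace batches by centroids. Instead, we slide each point
\emph{toward the vertex of its pencil} until it reaches one of a few admissible radii. This
movement need not be small. However, the change in squared distance to a site consists of only
two terms. The first is nonnegative and independent of the position of the site, and it is
absorbed by the offsets in the coreset definition. The second is linear in the movement, and
one integral bounds it for all assignments at once. Thus diagrams, linear programming duality,
lower envelopes and the composition of coresets all disappear, and the size of the coreset can
be read off from the construction.

Several ingredients are borrowed. The pencils and the division into parts of equal cost go
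back to \cite{HK}, and the error from rounding directions is the usual movement estimate
\cite{HM,SSS}. Additive offsets are due to Feldman, Schmidt and Sohler \cite{FSS}, and we pass
between clusterings of the data and of the coreset as in \cite[Section~4]{FG}. Closest to our
treatment of the radii is the ring reduction of Braverman et al.\ \cite{BCJ}. They collect
light rings around a center into groups of small cost, and observe that a site causes additive
error only in groups at a comparable distance from that center. We use the same observation.
Rounding inward lets us do without their distinction between heavy and light rings, their
two-point summaries and their logarithmic factors, and it allows a different norm for each
cluster. For Euclidean distances, sampling now gives capacitated coresets of size nearly linear
in $k$ \cite{PSSW,PSS}. Those theorems use one distance for all clusters and compare optimal
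values only, so they do not contain the result considered here.

Section~\ref{sec:notation} fixes the notation and states the theorem.
Section~\ref{sec:auxiliary} provides three elementary lemmas, and Section~\ref{sec:coresets}
contains the construction and its analysis. Some remarks follow in Section~\ref{sec:final}.

\section{Notation, background, and main result}\label{sec:notation}

We use the setting of \cite{FG} and write $[n]=\{1,\dots,n\}$. A \emph{weighted data set}
$(X,\Omega)$ consists of points $x_1,\dots,x_n\in\R^d$ with weights
$\omega_1,\dots,\omega_n>0$. A \emph{clustering} of it is an array
$C=(\xi_{ij})_{i\in[k],\,j\in[n]}$ of nonnegative numbers with $\sum_{i}\xi_{ij}=1$ for every
$j$. The \emph{weight} of its $i$th cluster is $\sum_j\xi_{ij}\omega_j$. For a family $\Kap$
of bounds $\kappa_i^-\le\kappa_i^+\le\infty$, let $\CK(X)$ be the set of clusterings whose
$i$th cluster has weight between $\kappa_i^-$ and $\kappa_i^+$ for every $i$. As in \cite{FG},
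this set is assumed to be nonempty.

Further, let $\Acc=\{A_1,\dots,A_k\}$ be a family of symmetric positive definite $d\times d$
matrices, with norms $\norm{x}_{A_i}=(x^\top A_ix)^{1/2}$. We denote by $\lambda^-$ and
$\lambda^+$ the smallest and the largest eigenvalue occurring in $\Acc$, and put
\[
  \Lambda=\lambda^+/\lambda^-.
\]
The tuple $(k,X,\Omega,\Acc,\Kap)$ is an \emph{instance} of wca clustering. For a family
$S=\{s_1,\dots,s_k\}$ of \emph{sites} in $\R^d$, set
\[
  \cost(X,C,S)=\sum_{i=1}^k\sum_{j=1}^n\xi_{ij}\omega_j\norm{x_j-s_i}_{A_i}^2,
  \qquad
  \cost(X,S)=\min_{C\in\CK(X)}\cost(X,C,S).
\]

\begin{definition}[{\cite[Definition~2.1]{FG}}]\label{def:coreset}
Let $\epsilon\in(0,1/2]$ and $\delta\ge1$. A weighted data set $(\tilde X,\tilde\Omega)$ is an
\emph{$(\epsilon,\delta)$-coreset} for $(k,X,\Omega,\Acc,\Kap)$ if there are an
\emph{extension} $f:\CK(\tilde X)\to\CK(X)$ and real \emph{offsets} $\Delta^+,\Delta^-$ with
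$0\le\Delta^+\le\delta\Delta^-$ such that
\begin{align}
  (1-\epsilon)\cost(X,f(\tilde C),S)&\le\cost(\tilde X,\tilde C,S)+\Delta^+,
  \tag{a}\label{eq:a}\\
  \cost(\tilde X,S)+\Delta^-&\le(1+\epsilon)\cost(X,S)
  \tag{b}\label{eq:b}
\end{align}
for all families $S$ of $k$ sites and all $\tilde C\in\CK(\tilde X)$.
\end{definition}

The following is \cite[Theorem~2.3]{FG}, with an explicit constant.

\begin{theorem}\label{th:main}
Let $\epsilon\in(0,1/2]$. Every instance $(k,X,\Omega,\Acc,\Kap)$ of wca clustering has, for
every $\delta\ge\Lambda$, an $(\epsilon,\delta)$-coreset with at most
\[
  d\,\bigl(30\sqrt{\Lambda}\bigr)^{d+1}\cdot\frac{k^2}{\epsilon^{d+1}}
\]
points.
\end{theorem}

The constant hidden in the $\mathcal{O}$-notation of \cite{FG} also depends on $d$ and on the
eigenvalues. After scaling to $\lambda^-=1$, the count in \cite[Section~5.1]{FG} contains the
same power $\Lambda^{(d+1)/2}$. For Euclidean norms we have $\Lambda=1$ and may take
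$\delta=1$.

\section{Auxiliary lemmas}\label{sec:auxiliary}

The construction rounds directions, rounds radii, and merges coinciding points. We provide one
lemma for each of these operations. The first is the standard volume bound for nets on the
Euclidean unit sphere $\mathbb{S}^{d-1}$.

\begin{lemma}\label{le:net}
For $\theta\in(0,1]$ there is a set $Q\subset\mathbb{S}^{d-1}$ with $|Q|\le2d(3/\theta)^{d-1}$
such that every point of $\mathbb{S}^{d-1}$ is within Euclidean distance $\theta$ of $Q$.
\end{lemma}

\begin{proof}
Take a maximal set $Q\subset\mathbb{S}^{d-1}$ with pairwise distances greater than $\theta$.
By maximality, it has the covering property. The balls of radius $\theta/2$ about its points
are disjoint and lie in the shell with radii $1\pm\theta/2$. Comparing volumes gives
$|Q|\le(2/\theta+1)^d-(2/\theta-1)^d\le2d(3/\theta)^{d-1}$.
\end{proof}

The second lemma is the reason why the coreset size does not depend on $n$.

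\begin{lemma}\label{le:radii}
Let $J$ be a finite set, let $\omega_j>0$ and $r_j\ge0$ for $j\in J$, and put
$W=\sum_{j\in J}\omega_jr_j^2$. For every integer $m\ge1$ there are numbers
$\tilde r_j\in[0,r_j]$, taking at most $m$ different values, such that
\[
  \rho\sum_{j:\,r_j>\rho}\omega_j(r_j-\tilde r_j)\le\frac{2W}{m}
  \qquad\text{for all }\rho\ge0.
\]
\end{lemma}

\begin{proof}
For $h=0,\dots,m-1$, let $t_h$ be the least $t\ge0$ with
$\sum_{j:\,r_j\le t}\omega_jr_j^2\ge hW/m$, and let $t_m=\infty$. Then
$0=t_0\le t_1\le\dots\le t_m$. The indices with $r_j<t_{h+1}$ contribute at most $(h+1)W/m$ to
$W$, and those with $r_j\le t_h$ contribute at least $hW/m$. Hence
\begin{equation}\label{eq:gap}
  \sum_{j:\,t_h<r_j<t_{h+1}}\omega_jr_j^2\le\frac Wm.
\end{equation}
Now round down, that is, set $\tilde r_j=t_h$ if $t_h\le r_j<t_{h+1}$.

We may assume $\rho>0$. For $t>0$, let $N(t)$ be the set of all $j$ with $r_j>\rho$ and
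$\tilde r_j<t<r_j$. The radii $r_j$ with $j\in N(t)$ all exceed $\max\{t,\rho\}$, and they all
lie in one open interval $(t_h,t_{h+1})$, namely the one containing $t$. So \eqref{eq:gap} gives
$\max\{t,\rho\}^2\sum_{j\in N(t)}\omega_j\le W/m$, and therefore
\[
  \sum_{j:\,r_j>\rho}\omega_j(r_j-\tilde r_j)
  =\int_0^\infty\sum_{j\in N(t)}\omega_j\,\mathrm{d}t
  \le\frac Wm\int_0^\infty\frac{\mathrm{d}t}{\max\{t,\rho\}^2}
  =\frac{2W}{m\rho}.\qedhere
\]
\end{proof}

Finally, suppose that each $x_j$ has been moved to a point $z_j$. Let $\tilde X$ consist of
the different points $\tilde x_1,\dots,\tilde x_{\tilde n}$ among $z_1,\dots,z_n$, define
$p:[n]\to[\tilde n]$ by $z_j=\tilde x_{p(j)}$, and give $\tilde x_h$ the weight
$\tilde\omega_h=\sum_{j\in p^{-1}(h)}\omega_j$. We call $(\tilde X,\tilde\Omega)$ the
\emph{merged data set}. For clusterings $\tilde C=(\tilde\xi_{ih})$ of $\tilde X$ and
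$C=(\xi_{ij})$ of $X$, define
\[
  f(\tilde C)_{ij}=\tilde\xi_{i\,p(j)},
  \qquad
  g(C)_{ih}=\frac1{\tilde\omega_h}\sum_{j\in p^{-1}(h)}\xi_{ij}\omega_j.
\]

\begin{lemma}\label{le:merge}
The maps $f$ and $g$ take clusterings to clusterings with the same cluster weights. Moreover,
$g(f(\tilde C))=\tilde C$, and
\[
  \cost(\tilde X,g(C),S)=\sum_{i=1}^k\sum_{j=1}^n\xi_{ij}\omega_j\norm{z_j-s_i}_{A_i}^2.
\]
\end{lemma}

\begin{proof}
The map $f$ copies column $h$ to all indices in $p^{-1}(h)$, and $g$ takes a convex combination
of the columns with these indices. Hence both produce clusterings, and $g\circ f$ is the
identity. For every $i$ and every function $\varphi:\R^d\to\R$ we have
$\sum_hg(C)_{ih}\tilde\omega_h\varphi(\tilde x_h)=\sum_j\xi_{ij}\omega_j\varphi(z_j)$.
Taking $\varphi(x)=\norm{x-s_i}_{A_i}^2$ gives the cost formula. Taking $\varphi=1$ shows that
$g$ preserves cluster weights, and then so does its right inverse $f$.
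\end{proof}

\section{Small coresets by inward rounding}\label{sec:coresets}

Dividing all matrices by $\lambda^-$ divides all costs and offsets by $\lambda^-$ and does not
change $\Lambda$. We therefore assume $\lambda^-=1$, so that
\begin{equation}\label{eq:norms}
  \norm{x}_2\le\norm{x}_{A_i}\le\sqrt\Lambda\,\norm{x}_2
  \qquad\text{for all }x\in\R^d,\ i\in[k].
\end{equation}
Throughout this section, let
\[
  \eta=\frac{\epsilon}{10},\qquad
  \theta=\frac{\eta}{\sqrt\Lambda},\qquad
  m=\Bigl\lceil\frac{k}{\theta^2}\Bigr\rceil.
\]

\subsection{The construction}

First, take an optimal unconstrained least-squares clustering. That is, choose a partition
$J_1,\dots,J_k$ of $[n]$, with empty parts allowed, and centers $c_1,\dots,c_k\in\R^d$ that
minimize
\[
  V=\sum_{\ell=1}^kV_\ell,
  \qquad\text{where}\qquad
  V_\ell=\sum_{j\in J_\ell}\omega_jr_j^2
  \quad\text{and}\quad
  r_j=\norm{x_j-c_\ell}_2\ \text{ for }j\in J_\ell.
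\]
By minimality and \eqref{eq:norms}, every clustering $C$ and every family $S$ of $k$ sites
satisfy
\begin{equation}\label{eq:V}
  V\le\sum_{j=1}^n\omega_j\min_{i\in[k]}\norm{x_j-s_i}_2^2\le\cost(X,C,S).
\end{equation}

Second, round the directions. With $Q$ from Lemma~\ref{le:net}, choose for each $j\in J_\ell$
a vector $q_j\in Q$ such that
\begin{equation}\label{eq:y}
  y_j=c_\ell+r_jq_j\qquad\text{satisfies}\qquad\norm{x_j-y_j}_2\le\theta r_j.
\end{equation}

Third, round the radii. Apply Lemma~\ref{le:radii} to each $J_\ell$ separately, and put
\[
  z_j=c_\ell+\tilde r_jq_j\qquad\text{for }j\in J_\ell.
\]
The coreset $(\tilde X,\tilde\Omega)$ is the merged data set of $z_1,\dots,z_n$. Each of the
$k$ centers has at most $m$ radii and $|Q|$ directions, so
\begin{equation}\label{eq:size}
  \tilde n\le km|Q|
  \le k\cdot\frac{2k}{\theta^2}\cdot2d\Bigl(\frac3\theta\Bigr)^{d-1}
  \le dk^2\Bigl(\frac3\theta\Bigr)^{d+1}
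  =d\,\bigl(30\sqrt{\Lambda}\bigr)^{d+1}\cdot\frac{k^2}{\epsilon^{d+1}}.
\end{equation}

\subsection{Proof of the coreset properties}

For a clustering $C=(\xi_{ij})$ of $X$, let
\[
  \Delta(C)=\sum_{i=1}^k\sum_{j=1}^n\xi_{ij}\omega_j\,(r_j^2-\tilde r_j^2)\,\norm{q_j}_{A_i}^2.
\]
The next lemma shows that, up to a small relative error, this is the cost lost by rounding. It
will give both conditions of Definition~\ref{def:coreset}.

\begin{lemma}\label{le:estimate}
For every clustering $C$ of $X$ and every family $S$ of $k$ sites,
\[
  \bigl|\cost(X,C,S)-\cost(\tilde X,g(C),S)-\Delta(C)\bigr|\le\epsilon\,\cost(X,C,S).
\]
\end{lemma}

\begin{proof}
Write $D_{ij}=\norm{x_j-s_i}_{A_i}$ and
$\Gamma=\cost(X,C,S)=\sum_{i,j}\xi_{ij}\omega_jD_{ij}^2$. For $j\in J_\ell$, set
\[
  a_{ij}=D_{ij}^2-\norm{y_j-s_i}_{A_i}^2,
  \qquad
  b_{ij}=2(r_j-\tilde r_j)\,q_j^\top A_i(c_\ell-s_i).
\]
Expanding the squared norms of $y_j-s_i=r_jq_j+(c_\ell-s_i)$ and
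$z_j-s_i=\tilde r_jq_j+(c_\ell-s_i)$ gives
\[
  D_{ij}^2-\norm{z_j-s_i}_{A_i}^2-(r_j^2-\tilde r_j^2)\norm{q_j}_{A_i}^2=a_{ij}+b_{ij}.
\]
By Lemma~\ref{le:merge}, it thus suffices to show that
$\sum_{i,j}\xi_{ij}\omega_j(|a_{ij}|+|b_{ij}|)\le10\eta\Gamma$.

\emph{Directions.} By \eqref{eq:norms} and \eqref{eq:y}, we have
$\norm{x_j-y_j}_{A_i}\le\eta r_j$. The triangle inequality yields
$|a_{ij}|\le\eta r_j(2D_{ij}+\eta r_j)\le\eta D_{ij}^2+2\eta r_j^2$. With \eqref{eq:V}, it
follows that
\begin{equation}\label{eq:directions}
  \sum_{i,j}\xi_{ij}\omega_j|a_{ij}|\le\eta\Gamma+2\eta V\le3\eta\Gamma.
\end{equation}

\emph{Radii.} Fix $i,\ell\in[k]$, and let $R=\norm{c_\ell-s_i}_{A_i}$. By the Cauchy--Schwarz
inequality and \eqref{eq:norms},
\[
  |b_{ij}|\le2\sqrt\Lambda\,R\,(r_j-\tilde r_j)\qquad\text{for }j\in J_\ell.
\]
If $r_j\le\theta R$, then $\norm{x_j-c_\ell}_{A_i}\le\eta R$, and hence $D_{ij}\ge(1-\eta)R$.
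Since $\eta\le1/20$, these $j$ satisfy
\[
  |b_{ij}|\le2\eta R^2\le3\eta D_{ij}^2.
\]
For the other $j\in J_\ell$, Lemma~\ref{le:radii} with $\rho=\theta R$ gives
\[
  \sum_{j\in J_\ell:\,r_j>\theta R}\omega_j|b_{ij}|
  \le\frac{2\sqrt\Lambda}{\theta}\cdot\frac{2V_\ell}{m}
  \le\frac{4\eta V_\ell}{k}.
\]
Summing over all $i$ and $\ell$, and using $\xi_{ij}\le1$ in the second case, we obtain
\begin{equation}\label{eq:radii}
  \sum_{i,j}\xi_{ij}\omega_j|b_{ij}|\le3\eta\Gamma+4\eta V\le7\eta\Gamma.
\end{equation}
Adding \eqref{eq:directions} and \eqref{eq:radii} proves the lemma.
\end{proof}

It remains to choose the offsets.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The size bound is \eqref{eq:size}. By Lemma~\ref{le:merge}, $f$ maps $\CK(\tilde X)$ into
$\CK(X)$, and $g$ maps $\CK(X)$ into $\CK(\tilde X)$. We take $f$ as the extension and set
\[
  \Delta^-=\sum_{j=1}^n\omega_j(r_j^2-\tilde r_j^2),\qquad\Delta^+=\Lambda\Delta^-.
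\]
Because the radii were rounded down, every summand is nonnegative. Hence
$0\le\Delta^+\le\delta\Delta^-$, and $1\le\norm{q_j}_{A_i}^2\le\Lambda$ implies
\[
  \Delta^-\le\Delta(C)\le\Delta^+\qquad\text{for every clustering $C$ of $X$}.
\]

Let $S$ be a family of $k$ sites. Given $\tilde C\in\CK(\tilde X)$, apply
Lemma~\ref{le:estimate} to $C=f(\tilde C)$. Since $g(C)=\tilde C$, we get
\[
  (1-\epsilon)\cost(X,f(\tilde C),S)
  \le\cost(\tilde X,\tilde C,S)+\Delta(C)
  \le\cost(\tilde X,\tilde C,S)+\Delta^+,
\]
which is \eqref{eq:a}. Next, apply the lemma to a clustering $C\in\CK(X)$ that attains
$\cost(X,S)$. Since $g(C)\in\CK(\tilde X)$, we get
\[
  \cost(\tilde X,S)+\Delta^-
  \le\cost(\tilde X,g(C),S)+\Delta(C)
  \le(1+\epsilon)\cost(X,S),
\]
which is \eqref{eq:b}.
\end{proof}

\section{Final remarks}\label{sec:final}

The optimality of the initial least-squares clustering enters only through \eqref{eq:V}. For an
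efficient construction one may start, as in \cite{HK,FG}, from $\beta k$ centers whose cost $V$
is at most $\alpha$ times the optimum for $k$ centers, where $\alpha,\beta\ge1$ are constants;
see, for instance, \cite{KMN}. The bounds in \eqref{eq:directions} and \eqref{eq:radii} then add
up to $4\eta\Gamma+6\eta V\le10\alpha\eta\Gamma$. So the proof goes through with
$\eta=\epsilon/(10\alpha)$, and the size bound grows by the factor $\beta\alpha^{d+1}$. Given
the centers and the net, one only has to select the directions and sort the radii.

The construction does not use $\Kap$, and it uses $\Acc$ only through $\Lambda$. The same
coreset and extension therefore serve all weight bounds and all matrix families with the same
ratio $\Lambda$. Only the offsets have to be scaled by $\lambda^-$.

\end{document}
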